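\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\sW}{\mathrm{sW}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The coding power of Ramsey-like theorems\\ beyond the Schreier barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlucci, Gjetaj, Le Hou\'erou and Levy Patey showed that on the Schreier barrier the Thin Set and Free Set theorems code $\emptyset^{(\omega)}$, whereas the Rainbow Ramsey theorem codes only computable sets. We determine what these theorems code on the exactly $\alpha$-large sets, for every computable ordinal $\alpha$. The first two code exactly the $\emptyset^{(\lambda)}$-computable sets, where $\lambda$ is the supremum of the limit ordinals $\le\alpha$. For the third, $\lambda$ is the supremum of the limit ordinals $<\alpha$. We also construct barriers of every infinite computable rank on which the Rainbow Ramsey theorem admits strong cone avoidance. Each of the three theorems, stated for all barriers, is equivalent to $\ATR_0$. Finally, we answer the two questions of the above authors on Weihrauch reducibility.
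\end{abstract}

\section{Introduction and motivation}

A combinatorial theorem \emph{codes} a set $D$ if it has a computable instance all of whose solutions compute $D$. Jockusch~\cite{Joc} showed that Ramsey's theorem for triples codes the halting set. Three well-known consequences of Ramsey's theorem behave differently. Given a coloring of the $n$-subsets of $\NN$ by natural numbers, the Thin Set theorem provides an infinite set on which some color is missing. The Free Set theorem provides an infinite set $H$ no $n$-subset $s$ of which has its color in $H\setminus s$. If each color is used at most $k$ times, the Rainbow Ramsey theorem provides an infinite set on which the coloring is injective. Wang~\cite{Wang} proved that, for every $n$, these theorems code only computable sets.

The $n$-subsets can be replaced by any barrier in the sense of Nash-Williams~\cite{NW}. Barriers carry an ordinal rank, and the standard example of rank $\alpha$ is the family $[\NN]^{!\alpha}$ of exactly $\alpha$-large sets. For $\alpha=\omega$ this is the Schreier barrier $\{s:|s|=1+\min s\}$. Ramsey's theorem is well understood in this setting. Clote~\cite{Clote84,Clote86} located its solutions in the hyperarithmetic hierarchy. Carlucci and Zdanowski~\cite{CZ}, for $\alpha=\omega$, and Carlucci, Volpi and Zdanowski~\cite{CVZ}, for $\alpha<\Gamma_0$, matched it with closure under transfinite jumps. Stated for all barriers, it is equivalent to $\ATR_0$ (see Marcone~\cite{Mar}).

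Less is known about the three weaker theorems. Carlucci, Gjetaj, Le Hou\'erou and Levy Patey~\cite{CGLP} discovered that they part ways at rank $\omega$. There the Thin Set and Free Set theorems code $\emptyset^{(\omega)}$, while the Rainbow Ramsey theorem admits strong cone avoidance. They also showed that the latter codes $\emptyset^{(\omega)}$ on $[\NN]^{!(\omega+1)}$, and they proposed a level-by-level analysis at higher ranks. Carlucci and Gjetaj~\cite{CG} then proved the three theorems for all barriers and obtained omission results: for each computable $\alpha$, some computable coloring of a barrier has no $\emptyset^{(\alpha)}$-computable solution. Results of this kind do not say that the solutions compute any particular set. To our knowledge, none of the three theorems was known to code a set that is not $\emptyset^{(\omega)}$-computable.

In this paper we find the exact coding power at every computable rank. Put
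\[
\fl\alpha=\sup\{\lambda\le\alpha:\lambda\text{ is a limit}\},\qquad
\alpha^-=\sup\{\lambda<\alpha:\lambda\text{ is a limit}\},
\]
where $0$ is not a limit and $\sup\emptyset=0$. We work with families of \emph{effective rank} $\alpha$ (Definition~\ref{def:rank}). They include $[\NN]^{!\alpha}$ for every computable system of fundamental sequences. Our main results are the following.
\begin{enumerate}
\item On every family of effective rank $\alpha$, the Thin Set and Free Set theorems code exactly the $\emptyset^{(\fl\alpha)}$-computable sets (Theorem~\ref{thm:exact-ts}).
\item On $[\NN]^{!\alpha}$, the Rainbow Ramsey theorem codes exactly the $\emptyset^{(\alpha^-)}$-computable sets (Theorem~\ref{thm:exact-rrt}).
\item For every infinite computable $\alpha$, there is a barrier of effective rank $\alpha$ on which the Rainbow Ramsey theorem admits strong cone avoidance (Corollary~\ref{cor:gap}). Thus the gap found in~\cite{CGLP} can be made to exceed any given hyperarithmetic degree.
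\item Each of the three theorems, stated for all barriers, is equivalent to $\ATR_0$ over $\RCA_0$ (Theorem~\ref{thm:atr}).
\end{enumerate}
We also settle Questions 7.1 and 7.2 of~\cite{CGLP}. On the Schreier barrier, the Rainbow Ramsey theorem for $k$-bounded colorings is strongly Weihrauch reducible to the Free Set theorem for every $k$, which was known for $k=2$~\cite{CGLP,CG}. Ramsey's theorem is not even Weihrauch reducible to it.

Our upper bounds use two cone avoidance results of~\cite{CGLP}, recalled as Theorem~\ref{thm:cited}. The lower bounds are proved from scratch.

\subsection{Framework}

We refer to~\cite{Sim,DM} for the systems $\RCA_0$, $\ACA_0$ and $\ATR_0$. A problem $\mathsf Q$ is \emph{Weihrauch reducible} to $\mathsf P$, written $\mathsf Q\le_\W\mathsf P$, if there are Turing functionals $\Phi,\Psi$ with the following property: for each $\mathsf Q$-instance $f$, $\Phi^f$ is a $\mathsf P$-instance, and $\Psi^{f\oplus H}$ solves $f$ whenever $H$ solves $\Phi^f$. If $\Psi$ does not use $f$, the reduction is \emph{strong}, written $\le_\sW$. A problem admits \emph{strong cone avoidance} if, whenever $D\not\le_T Z$, every instance, of any complexity, has a solution $H$ with $D\not\le_T H\oplus Z$.

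A \emph{presentation} is a well-order $L$ on a subset of $\NN$, without a largest element, given together with its successor function and its set of limit points. It is computable if all these data are. Every computable ordinal occurs in a computable presentation. Ordinals below are elements of a presentation and are compared in its order. We write $\#\gamma$ for $\gamma$ regarded as a natural number.

Fix a set $Z$. A \emph{query} of \emph{level} $\gamma$ is a number $q=\langle\#\gamma,e\rangle$. We assume $\#\gamma\le q$. For $A\subseteq\NN$, let $A\uh\gamma$ be the set of queries in $A$ of level $<\gamma$, and let
\[
\tau(q,A)=\text{the running time of }\Phi_e^{Z\oplus(A\uh\gamma)}(e),
\]
which is $\infty$ if the computation diverges. By the usual convention on use:
\begin{itemize}
\item[$(*)$] if $q$ has level $\gamma$, the sets $A\uh\gamma$ and $A'\uh\gamma$ agree below $x$, and $\tau(q,A)<x$, then $\tau(q,A')=\tau(q,A)$.
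\end{itemize}
A \emph{jump hierarchy along $\beta$} is a set $J$ of queries of level $<\beta$ such that $q\in J\leftrightarrow\tau(q,J)<\infty$ for every query $q$ of level $<\beta$. We then write $Z^{(\beta)}=Z\oplus J$. For a computable presentation, this set has the degree of the usual $\beta$-th jump of $Z$.

\subsection{Organization of the paper}

Section~\ref{sec:fronts} introduces effective rank and the principles under study. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:upper} the matching upper bounds. Section~\ref{sec:padding} constructs the barriers on which rainbows avoid cones. Section~\ref{sec:rm} treats Reverse Mathematics and Section~\ref{sec:weihrauch} treats Weihrauch reducibility. Section~\ref{sec:conclusion} lists some open questions.

\section{Free sets, thin sets and rainbows on ranked fronts}\label{sec:fronts}

Sets of natural numbers are identified with their increasing enumerations. We write $s\cdot t$ for $s\cup t$ when all elements of $s$ lie below all elements of $t$, and we omit braces around singletons in this notation. For a family $B$ of finite sets, $B|H=\{s\in B:s\subseteq H\}$.

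A \emph{front} is a family $B$ of non-empty finite sets such that every infinite subset of $\NN$ has exactly one initial segment in $B$. It is a \emph{barrier} if no member is a proper subset of another. In particular, all our barriers have base $\NN$. The tree of initial segments of members of $B$ is denoted by $T(B)$.

\begin{definition}
Let $B$ be a front, $f:B\to\NN$ a coloring and $H$ a set.
\begin{itemize}
\item $H$ is \emph{thin} for the color $c$ if $c\notin f(B|H)$.
\item $H$ is \emph{free} if $f(s)\notin H\setminus s$ for all $s\in B|H$.
\item $H$ is a \emph{rainbow} if $f$ is injective on $B|H$.
\end{itemize}
$\TS^B$ and $\FS^B$ assert that every coloring has an infinite thin set, respectively an infinite free set. $\RRT^B_k$ asserts that there is an infinite rainbow whenever $f$ is \emph{$k$-bounded}, that is, takes each value at most $k$ times. $\RT^B_2$ asserts that every $f:B\to2$ is constant on $B|H$ for some infinite $H$.
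\end{definition}

If $H$ is free, then $H\setminus\{\min H\}$ is thin for the color $\min H$. Hence $\TS^B\le_\sW\FS^B$, as observed in~\cite{CGHJ,CG}.

The next definition is an effective variant of the uniform families of Pudl\'ak and R\"odl~\cite{PR}.

\begin{definition}\label{def:rank}
A \emph{rank function} is a map $\rho$ from $[\NN]^{<\omega}$ into a presentation such that $\rho(\emptyset)>0$ and, for every $t$:
\begin{itemize}
\item[(R1)] $\rho(t\cdot x)<\rho(t)$ if $\rho(t)>0$, and $\rho(t\cdot x)=0$ if $\rho(t)=0$;
\item[(R2)] $\rho(t\cdot x)$ is non-decreasing in $x$, and for each $\gamma<\rho(t)$ it is eventually $\ge\gamma$.
\end{itemize}
The front $B_\rho$ consists of the sets of rank $0$ whose proper initial segments have positive rank. A front has \emph{effective rank} $\alpha$ if it equals $B_\rho$, where $\rho$ and its presentation are computable and $\rho(\emptyset)=\alpha$.
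\end{definition}

On the well-founded tree $T(B_\rho)$, the function $\rho$ is the ordinary rank, so $\alpha$ depends only on the front. The lexicographic order type of the front is $\omega^\alpha$.

A \emph{system of fundamental sequences} is a map $(\gamma,x)\mapsto\gamma[x]$ such that $0[x]=0$, $(\gamma+1)[x]=\gamma$, and, for limit $\lambda$, the ordinals $\lambda[x]<\lambda$ form a non-decreasing sequence with supremum $\lambda$. Put $\alpha[s]=\alpha[s_0]\cdots[s_m]$ for $s=s_0\cdots s_m$. For $\alpha>0$, the map $s\mapsto\alpha[s]$ is a rank function, and its front is the family $[\NN]^{!\alpha}$ of \emph{exactly $\alpha$-large sets}. We fix an arbitrary computable system with $\omega[x]=x$ and write $\RRT^{!\alpha}_k$, $\FS^{!\alpha}$, and so on. See~\cite{MMV} for conditions under which $[\NN]^{!\alpha}$ is a barrier. We shall not need them.

We often pass to sets along which the rank descends slowly.

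\begin{definition}
Given $\rho$, let
\[
S(z)=\{\gamma+j:\#\gamma\le z,\ j\le z\}\cup\{\rho(v):v\subseteq[0,z]\}.
\]
Write $z\ll y$ if $z<y$ and, for all $t\subseteq[0,z]$ and $\delta\in S(z)$, $\delta<\rho(t)$ implies $\delta\le\rho(t\cdot y)$. A set is \emph{spread} if $z\ll y$ for any two of its elements $z<y$.
\end{definition}

By (R2), for each $z$ we have $z\ll y$ for almost all $y$. So every infinite set has an infinite spread subset, which can be computed uniformly from it and $\rho$. The following is an effective form of the classical fact that every front restricts to a barrier (see~\cite{Tod}).

\begin{lemma}\label{lem:spread}
If $X$ is spread, then no member of $B_\rho|X$ is a proper subset of another. Consequently, there are barriers of every computable effective rank $\alpha>0$.
\end{lemma}

\begin{proof}
Let $s\in B_\rho|X$ and $t\subsetneq s$. Write $s_z=s\cap[0,z]$ and $t_z=t\cap[0,z]$. We show that $\rho(s_z)<\rho(t_z)$ for all $z\in s$ with $z\ge\min(s\setminus t)$. For $z=\min(s\setminus t)$ this is (R1). Suppose that it holds for $z$, and let $y$ be the next element of $s$. Then $\rho(s_y)<\rho(s_z)\le\rho(t_y)$, because $t_y$ is $t_z$ or $t_z\cdot y$, and $z\ll y$. Taking $z=\max s$ gives $\rho(t)>0$, so $t\notin B_\rho$.

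For the last assertion, let $p$ be the increasing enumeration of an infinite computable spread set, and replace $\rho$ by $t\mapsto\rho(p(t))$.
\end{proof}

A \emph{set mapping} on a family $A$ of non-empty finite sets is a map $g:A\to[\NN]^{<\omega}$. A set $H$ is \emph{$g$-free} if $g(s)\cap H\subseteq s$ for all $s\in A|H$. The mapping is \emph{progressive} if $g(s)\subseteq[\min s,\infty)$ for all $s$. Rainbows are obtained from free sets as in \cite{Wang} and \cite[Proposition 6.12]{CGLP}.

\begin{lemma}\label{lem:rainbow-free}
Let $f$ be a $k$-bounded coloring of a front $B$, and put
\[
g_f(s)=\{\min(t\setminus s):t\in B,\ f(t)=f(s),\ \min t\ge\min s,\ t\not\subseteq s\}.
\]
Then $g_f$ is progressive, $|g_f(s)|<k$, and the relation $y\in g_f(s)$ is c.e.\ in $f$. If $H$ is $g_f$-free and no member of $B|H$ is a proper subset of another, then $H$ is a rainbow for $f$.
\end{lemma}

\begin{proof}
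The first assertions are immediate. Suppose that $s,t\in B|H$ are distinct and have the same color, with $\min s\le\min t$. Then $\min(t\setminus s)$ lies in $g_f(s)\cap H$ but not in $s$.
\end{proof}

\begin{theorem}[Carlucci, Gjetaj, Le Hou\'erou and Levy Patey~\cite{CGLP}]\label{thm:cited}
Let $D\not\le_TZ$, let $X$ be an infinite $Z$-computable set, and let $g$ be a set mapping, of any complexity, on a family $A$. Assume one of the following.
\begin{itemize}
\item[(a)] The sizes $|s|$ and $|g(s)|$, for $s\in A$, are bounded by a constant.
\item[(b)] $g$ is progressive, and there is a $Z$-computable $h$ such that $|s|\le h(\min s)$ and $|g(s)|\le h(\min s)$ for all $s\in A$.
\end{itemize}
Then there is an infinite $g$-free set $H\subseteq X$ such that $D\not\le_TH\oplus Z$.
\end{theorem}

For $X=\NN$, extend $g$ by the value $\emptyset$ outside $A$. Part (a) is then \cite[Proposition 6.8]{CGLP}, which rests on~\cite{Wang}, and part (b) is \cite[Theorem 6.14]{CGLP}. The general case follows by applying these to $t\mapsto p^{-1}(g(p(t)))$ and $h\circ p$, where $p$ is the increasing enumeration of $X$.

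\section{Thin sets and rainbows code transfinite jumps}\label{sec:lower}

Fix a set $Z$ and a rank function $\rho$, and let $B=B_\rho$. If $\rho$ and its presentation are not computable, all computations in this section are relative to them. In view of Section~\ref{sec:rm}, we keep track of what can be proved in $\RCA_0$.

Each finite set $u$ yields a finite guess $A_u$ at the jump hierarchy:
\[
A_\emptyset=\emptyset,\qquad A_{x\cdot u}=\{q<x: q\text{ is a query and }\tau(q,A_u)<x\}.
\]
The map $u\mapsto A_u$ is $Z$-computable. The next lemma is a version of Clote's generalized limit lemma~\cite{Clote86}. Similar approximations are used in~\cite{CVZ}.

\begin{lemma}[$\RCA_0$]\label{lem:guess}
Let $J$ be a jump hierarchy along $\beta$, and let $F$ be a finite set of queries of level $<\beta$. Let $t\in T(B)$ satisfy $\rho(t)\ge\beta$. Then every infinite set $H$ has a finite subset $u$ such that $t\cdot u\in B$ and $A_u\cap F=J\cap F$.
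\end{lemma}

\begin{proof}
We define nodes $t_j\in T(B)$ and finite sets $F_j$ of queries whose levels are below both $\beta$ and $\rho(t_j)$. Start with $t_0=t$ and $F_0=F$. If $F_j\ne\emptyset$, let $\gamma_j$ be the largest level occurring in it. Using (R2), choose $x_j\in H$ above $t_j$, above $F_j$, and above $\tau(q,J)$ for all $q\in F_j\cap J$, such that $\rho(t_j\cdot x_j)\ge\gamma_j$. Let $t_{j+1}=t_j\cdot x_j$, and let $F_{j+1}$ be the set of queries $<x_j$ of level $<\gamma_j$.

The $\gamma_j$ decrease, so $F_m=\emptyset$ for some $m$. Extend $t_m$ by elements of $H$ to some $s\in B$, and write $s=t_j\cdot u_j$. We show by downward induction that $A_{u_j}$ agrees with $J$ on $F_j$. This is trivial for $j=m$. For $j<m$ we have $u_j=x_j\cdot u_{j+1}$, and for $q\in F_j$,
\[
q\in A_{u_j}\iff\tau(q,A_{u_{j+1}})<x_j\iff\tau(q,J)<x_j\iff q\in J.
\]
The second equivalence uses $(*)$ and the induction hypothesis, and the third uses the choice of $x_j$. Take $u=u_0$.
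\end{proof}

The coloring below records where a running time falls among several points. This way of making thin sets sparse goes back to~\cite{DDHMS} and \cite[Lemma 4.3]{CGLP}. What we add is that queries of lower level take priority. Wrong guesses at higher levels then do no harm, and the hierarchy can be verified one level at a time without assuming that it exists.

\begin{theorem}\label{thm:coding}
Let $\lambda\le\rho(\emptyset)$ be a limit. There is a $Z$-computable coloring $f:B\to\NN$ such that $Z^{(\lambda)}\le_TZ\oplus H$ for every infinite thin set $H$. The coloring is uniform in $\rho$ and $\lambda$, and the reduction is uniform in these and an omitted color.
\end{theorem}

\begin{proof}
All queries in this proof have level $<\lambda$. The \emph{priority order} compares queries first by level, and then as numbers.

\smallskip\noindent\textbf{The coloring.}
Let $n(x)$ be the largest $n\le x$ such that $\gamma+n<\rho(\{x\})$ whenever $\gamma$ is the level of a query $<n$. Since $\lambda$ is a limit, (R2) shows that $n(x)$ tends to infinity.

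Let $s\in B$, $x=\min s$ and $n=n(x)$. Suppose that $s$ has the form $x\cdot y_0\cdots y_n\cdot u$ and that some query $q<n$ satisfies $y_0\le\tau(q,A_u)<y_n$. Take the first such $q$ in the priority order, and let $f(s)$ be the number $i$ such that
\[
y_i\le\tau(q,A_u)<y_{i+1}.
\]
In all other cases let $f(s)=0$.

\smallskip\noindent\textbf{The candidate hierarchy.}
Let $H$ be infinite and thin for the color $c$. We may assume that $H$ is spread. For a query $q$, let $x_q$ be the least $x\in H$ with $n(x)>\max(q,c)$. Let $b(q)$ be the $(c\,n(x_q)+1)$-th element of $H$ above $x_q$. Define a set $J$ of queries by
\begin{equation}\label{eq:J}
q\in J\iff\tau(q,J)<b(q).
\end{equation}

To see that this defines a $Z\oplus H$-computable set, call a finite set $F$ of queries \emph{closed} if, with each $p\in F$, it contains all queries $<b(p)$ of lower level than $p$. By $(*)$, equation~\eqref{eq:J} has a unique solution on each closed set, and these solutions are compatible. Given $q$, let $F_0=\{q\}$, and let $F_{j+1}$ consist of the queries required by the members of $F_j$. The largest level in $F_j$ decreases with $j$, so some $F_j$ is empty. The union of the $F_j$ is then a closed set containing $q$. This argument, and hence the existence of $J$, needs only $\RCA_0$.

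Call a level $\gamma<\lambda$ \emph{correct} if $\tau(q,J)<\infty$ implies $\tau(q,J)<b(q)$ for every query $q$ of level $\gamma$.

\smallskip\noindent\textbf{Claim} ($\RCA_0$)\textbf{.} \emph{If all levels below $\gamma$ are correct, then so is $\gamma$.}

\smallskip
By hypothesis, $J\uh\gamma$ is a jump hierarchy along $\gamma$. Let $q$ have level $\gamma$ and $\tau(q,J)<\infty$. Put $x=x_q$ and $n=n(x)$. List in priority order, as $q_1,\dots,q_r$, the queries $p<n$ of level $\le\gamma$ with $\tau(p,J)<\infty$. This list exists by bounded $\Sigma^0_1$ comprehension. It contains $q$, and $r\le n$. Put
\[
M_0=x,\qquad M_j=\max(M_{j-1},\tau(q_j,J)).
\]
It suffices to show that each interval $(M_{j-1},M_j]$ contains at most $c$ elements of $H$. For then $(x,M_r]$ contains at most $cn$ of them, so that $\tau(q,J)\le M_r<b(q)$.

Suppose instead that $y_0<\dots<y_c$ are elements of $H$ in $(M_{j-1},M_j]$. Then $M_j=\tau(q_j,J)$. Recall that $n>c$, and choose $y_{c+1}<\dots<y_n$ in $H$ above $M_j$.

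We have $\rho(\{x\})>\gamma+n$. The ordinals $\gamma,\dots,\gamma+n$ belong to $S(x)$, since $\#\gamma\le q<n\le x$. As $H$ is spread, induction on $i\le n$ gives
\[
\rho(x\cdot y_0\cdots y_i)\ge\gamma+(n-i).
\]
So $t=x\cdot y_0\cdots y_n$ lies in $T(B)$ and $\rho(t)\ge\gamma$. By Lemma~\ref{lem:guess}, there is $u\subseteq H$ such that $t\cdot u\in B$ and $A_u$ agrees with $J$ on all queries $<y_n$ of level $<\gamma$.

By $(*)$, for each query $p$ of level $\le\gamma$, the times $\tau(p,A_u)$ and $\tau(p,J)$ are equal as soon as one of them is $<y_n$. If $p<n$ precedes $q_j$ in the priority order, then $p$ has level $\le\gamma$, and $\tau(p,J)$ is infinite or at most $M_{j-1}<y_0$. Hence $\tau(p,A_u)\notin[y_0,y_n)$. On the other hand, $\tau(q_j,A_u)=M_j\in[y_c,y_{c+1})$. Therefore $f(t\cdot u)=c$, contradicting thinness. This proves the claim.

\smallskip
By transfinite induction, every level is correct. So $J$ is the jump hierarchy along $\lambda$.
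\end{proof}

To pass to rainbows we use a pairing device of Patey~\cite{Pat}, which also appears in \cite[Proposition 4.11]{CGLP}. We apply it at the first node of successor rank.

\begin{theorem}\label{thm:rainbow-coding}
For every computable $\alpha>0$, $\RRT^{!\alpha}_2$ codes $\emptyset^{(\alpha^-)}$.
\end{theorem}

\begin{proof}
We may assume $\alpha>\omega$. For $\delta\ge\omega$, let $f_\delta:[\NN]^{!\delta}\to\NN$ be the coloring of Theorem~\ref{thm:coding} for $Z=\emptyset$ and $\lambda=\fl\delta$.

Given $s\in[\NN]^{!\alpha}$, let $t$ be its shortest initial segment, possibly empty, such that $\alpha[t]$ is not a limit. If $\alpha[t]=\delta+1$ with $\delta\ge\omega$, then $s=t\cdot z\cdot u$ with $u\in[\NN]^{!\delta}$, and we put
\begin{equation}\label{eq:pairing}
g(s)=\begin{cases}\langle t,a,u\rangle&\text{if }f_\delta(u)=\langle a,z\rangle\text{ for some }a,\\
\langle t,z,u\rangle&\text{otherwise.}\end{cases}
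\end{equation}
Every other $s$ receives a color of its own. The color $\langle t,a,u\rangle$ can be taken only by $t\cdot a\cdot u$ and by $t\cdot b\cdot u$, where $f_\delta(u)=\langle a,b\rangle$. So $g$ is computable and $2$-bounded.

Let $H$ be an infinite rainbow, and let $\gamma<\alpha^-$. There is a limit $\lambda$ with $\gamma<\lambda<\alpha$. Start from $t=\emptyset$. As long as $\alpha[t]$ is a limit above $\lambda$, (R2) lets us extend $t$ by an element of $H$ while keeping $\alpha[t]\ge\lambda+1$. Hence there is $t\subseteq H$, all of whose proper initial segments have limit rank, such that $\alpha[t]=\delta+1$ and $\fl\delta>\gamma$. Using $H$, we can search for such a $t$.

Take $a<b$ in $H$ above $t$. If $u\in[\NN]^{!\delta}|H$ lies above $b$, then $f_\delta(u)\ne\langle a,b\rangle$, since otherwise $g(t\cdot a\cdot u)=g(t\cdot b\cdot u)$. So $H\setminus[0,b]$ is $f_\delta$-thin for the known color $\langle a,b\rangle$. By Theorem~\ref{thm:coding}, $H$ decides which queries of level $\gamma$ belong to the jump hierarchy, uniformly in $\gamma$. Thus $H\ge_T\emptyset^{(\alpha^-)}$.
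\end{proof}

\section{The lower bounds are optimal}\label{sec:upper}

Let $B=B_\rho$ have effective rank $\alpha$, and let $\lambda\le\alpha$ be a limit. Put
\[
T_\lambda=\{t\in T(B):\rho(t)<\lambda\}.
\]
For $s\in B$, let $s^*$ be the shortest initial segment of $s$ in $T_\lambda$. It is non-empty. We show that $\emptyset^{(\lambda)}$ can reduce a free set problem on $B$ to one on $B^*=\{s^*:s\in B\}$. The method is the ultrafilter proof of Ramsey's theorem, with the filter built rank by rank at a cost of two jumps for each rank.

\begin{lemma}\label{lem:reduction}
Let $g$ be a set mapping on $B$ such that $|g(s)|\le k$ for all $s$ and the relation $y\in g(s)$ is c.e. There are a set mapping $\hat g$ on $T_\lambda$ and an infinite spread set $X$ with the following properties.
\begin{itemize}
\item[(a)] $X$ and the relation $y\in\hat g(t)$ are $\emptyset^{(\lambda)}$-computable, uniformly in an index for $g$.
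\item[(b)] $|\hat g(t)|\le k$ for all $t$, and $\hat g$ is progressive if $g$ is.
\item[(c)] $\hat g(t)\cap X\subseteq[0,\max t]$ for all $t\in T_\lambda|X$.
\item[(d)] $(g(s)\cap X)\setminus s\subseteq\hat g(s^*)$ for all $s\in B|X$.
\end{itemize}
In particular, a subset of $X$ that is free for the restriction of $\hat g$ to $B^*$ is $g$-free.
\end{lemma}

\begin{proof}
Let $\hat g=g$ on $B$. Well-order the pairs $(t,y)\in(T_\lambda\setminus B)\times\NN$ first by $\rho(t)$, and then by code. By recursion on this order, we decide whether $y\in\hat g(t)$ and define a set $C_{t,y}$. When $(t,y)$ is reached, the set
\[
E_{t,y}=\{x>\max t:y\in\hat g(t\cdot x)\}
\]
is already defined. Suppose that it has infinite intersection with every finite intersection of earlier sets $C_{t',y'}$, the empty intersection being $\NN$. Then put $y\in\hat g(t)$ and $C_{t,y}=E_{t,y}$. Otherwise put $y\notin\hat g(t)$ and $C_{t,y}=\NN\setminus E_{t,y}$.

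By induction, every finite intersection of the sets $C_{t,y}$ is infinite. In the first case this is immediate. In the second case, some earlier intersection $P$ meets $E_{t,y}$ in a finite set, and then $(P\cap Q)\setminus E_{t,y}$ is infinite for every earlier intersection $Q$. In both cases,
\begin{equation}\label{eq:limit}
y\in\hat g(t\cdot x)\iff y\in\hat g(t)\qquad\text{for all }x\in C_{t,y}\text{ above }t.
\end{equation}
So each finite subset of $\hat g(t)$ is contained in some $\hat g(t\cdot x)$. This gives (b), by induction on $\rho(t)$.

Let $R_\gamma=\{(t,y):\rho(t)=\gamma,\ y\in\hat g(t)\}$ and $R_{<\gamma}=\bigcup_{\delta<\gamma}R_\delta$. The set $R_0$ is c.e. Let $\gamma>0$. The sets $C_{t,y}$ with $\rho(t)<\gamma$ and the sets $E_{t,y}$ with $\rho(t)=\gamma$ are uniformly $R_{<\gamma}$-computable. A pair of rank $\gamma$ has finitely many predecessors of the same rank. Given the decisions made for these, its own decision is a $\Pi^0_2(R_{<\gamma})$ question. Hence $R_\gamma\le_T(R_{<\gamma})''$, uniformly in $\gamma$.

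By effective transfinite recursion,
\[
R_\gamma\le_T\emptyset^{(\fl\gamma+2m+2)}\qquad\text{for }\gamma=\fl\gamma+m,
\]
uniformly in $\gamma<\lambda$. Indeed, the bounds for smaller ranks give $R_{<\gamma}\le_T\emptyset^{(\fl\gamma+2m)}$. All these ordinals are below $\lambda$, so $R_{<\lambda}\le_T\emptyset^{(\lambda)}$.

We enumerate $X$ in increasing order. Having chosen a finite set $\sigma$, add the least $x$ such that
\begin{itemize}
\item $z\ll x$ for all $z\in\sigma$;
\item $x\notin\hat g(t)$ for all $t\in T_\lambda|\sigma$;
\item $x\in C_{t,y}$ for all $t\in(T_\lambda\setminus B)|\sigma$ and all $y\in\sigma$.
\end{itemize}
The first two conditions hold for almost all $x$, and the third for infinitely many. This gives (a) and (c).

For (d), let $s\in B|X$ and $y\in X\setminus s$. Suppose that $t\cdot x$ is an initial segment of $s$, that $t\in T_\lambda$, and that $y\in\hat g(t\cdot x)$. By (c), $y<x$. So $t$ and $y$ were present when $x$ was chosen, and $x\in C_{t,y}$. By~\eqref{eq:limit}, $y\in\hat g(t)$. Applying this repeatedly, from $s$ down to $s^*$, proves (d).
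\end{proof}

\begin{theorem}\label{thm:exact-ts}
Let $B$ be a front of effective rank $\alpha$. For every set $D$,
\[
\TS^B\text{ codes }D\iff\FS^B\text{ codes }D\iff D\le_T\emptyset^{(\fl\alpha)}.
\]
\end{theorem}

\begin{proof}
Write $\alpha=\lambda+n$ with $\lambda=\fl\alpha$. If $D\le_T\emptyset^{(\lambda)}$, then $\TS^B$ codes $D$, by Theorem~\ref{thm:coding} if $\lambda>0$ and trivially otherwise. Every set coded by $\TS^B$ is coded by $\FS^B$.

Now let $D\not\le_T\emptyset^{(\lambda)}$, let $f:B\to\NN$ be computable, and put $g(s)=\{f(s)\}$. If $\lambda=0$, the members of $B$ have size at most $n$, and Theorem~\ref{thm:cited}(a) applies to $g$. Otherwise take $\hat g$ and $X$ from Lemma~\ref{lem:reduction}. By (R1), $|s^*|\le n+1$ for all $s\in B$. So Theorem~\ref{thm:cited}(a) applies to $\hat g$ on $B^*$, inside $X$, with $Z=\emptyset^{(\lambda)}$. In both cases we obtain an infinite free set for $f$ that does not compute $D$.
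\end{proof}

\begin{theorem}\label{thm:exact-rrt}
Let $k\ge2$. If $B$ has effective rank $\alpha$, then every set coded by $\RRT^B_k$ is $\emptyset^{(\alpha^-)}$-computable. Moreover, for every set $D$,
\[
\RRT^{!\alpha}_k\text{ codes }D\iff D\le_T\emptyset^{(\alpha^-)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rainbow-coding}, only the first assertion needs proof. Put $\lambda=\alpha^-$, so that $\lambda\le\alpha\le\lambda+\omega$. Let $D\not\le_T\emptyset^{(\lambda)}$, and let $f$ be computable and $k$-bounded. If $\lambda>0$, apply Lemma~\ref{lem:reduction} to the mapping $g_f$ of Lemma~\ref{lem:rainbow-free}. If $\lambda=0$, let $\hat g=g_f$ and $s^*=s$, and let $X$ be an infinite computable spread set. In both cases $\hat g$ is progressive, with values of size at most $k$.

If $\alpha<\lambda+\omega$, the sets $s^*$ have bounded size, so hypothesis (a) of Theorem~\ref{thm:cited} holds for $\hat g$ on $B^*$. If $\alpha=\lambda+\omega$, let $m(x)$ be the least $m$ with $\rho(\{x\})\le\lambda+m$. This function is computable, and $|s^*|\le m(\min s)+2$. So hypothesis (b) holds with $h(x)=m(x)+k+2$.

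Taking $Z=\emptyset^{(\lambda)}$, we obtain an infinite $g_f$-free set $H\subseteq X$ that does not compute $D$. By Lemmas~\ref{lem:spread} and~\ref{lem:rainbow-free}, it is a rainbow for $f$.
\end{proof}

\section{Rainbows avoid cones on barriers of every rank}\label{sec:padding}

Theorem~\ref{thm:exact-ts} depends only on the rank. The proof of Theorem~\ref{thm:rainbow-coding} uses more, namely that different nodes $t\cdot a$ and $t\cdot b$ have the same continuations. We now lengthen the members of a barrier so as to prevent this, and show that all coding by rainbows disappears.

\begin{definition}
For a finite set $v$, let $p(v)=\sum_{x\in v}2^x$. The \emph{padding} of a barrier $B$ is
\[
B^\sharp=\{v\cdot w:v\in B,\ |w|=p(v)\}.
\]
\end{definition}

\begin{lemma}\label{lem:padding}
Let $B$ be a barrier.
\begin{enumerate}
\item Let $s=v\cdot w$ and $t=v'\cdot w'$ be distinct members of $B^\sharp$, where $v,v'\in B$ and $p(v)\le p(v')$. Then $t\setminus s$ has an element above $\max v$.
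\item $B^\sharp$ is a barrier.
\item If $B$ has effective rank $1+\gamma$, then $B^\sharp$ has effective rank $\omega+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\max v\le\max v'$. So $w'$ lies above $\max v$, where $s$ coincides with $w$. If $v=v'$, then $w$ and $w'$ are distinct sets of the same size. Otherwise $|w'|>|w|$. In both cases $w'\not\subseteq w$.

(2) Clearly $B^\sharp$ is a front. Suppose that $v'\cdot w'\subsetneq v\cdot w$ are members of it. By (1), $p(v')<p(v)$. Then $\max v'\le\max v$, so $v'\subsetneq v$, which is impossible in $B$.

(3) Let $B=B_\rho$. In the presentation, replace the least element by a copy of $\omega$, so that the element in position $1+\delta$ moves to position $\omega+\delta$. If $\rho(t)>0$, let $\rho^\sharp(t)$ be the element $\rho(t)$ in its new position. For $v\in B$, let $\rho^\sharp(v\cdot w)=\max(p(v)-|w|,0)$. Condition (R1) is clear. Condition (R2) follows from (R2) for $\rho$ and the fact that $p(t\cdot x)$ increases to infinity with $x$. The front of $\rho^\sharp$ is $B^\sharp$.
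\end{proof}

\begin{theorem}\label{thm:padding}
For every barrier $B$, computable or not, and every $k\ge1$, $\RRT^{B^\sharp}_k$ admits strong cone avoidance.
\end{theorem}

\begin{proof}
Let $D\not\le_TZ$, and let $f:B^\sharp\to\NN$ be $k$-bounded. Consider $s=v\cdot w\in B^\sharp$, with $v\in B$. For each $t\in B^\sharp$ with $f(t)=f(s)$, put into $g(s)$ the least element of $t\setminus s$ above $\max v$, if there is one. Then $|g(s)|\le k$ and $g(s)\cap s=\emptyset$. Let $r(s)=\{\max v\}\cup w$, and define a set mapping on the range of $r$ by
\[
G(u)=\bigcup\{g(s):r(s)=u\}.
\]

Let $x=\min u$. All elements of $G(u)$ exceed $x$. At most $2^x$ sets $s$ satisfy $r(s)=u$, so $|G(u)|\le k2^x$. Also $|u|\le2^{x+1}$, because $p(v)<2^{x+1}$ when $\max v=x$. By Theorem~\ref{thm:cited}(b) with $h(x)=k2^{x+1}$, there is an infinite $G$-free set $H$ such that $D\not\le_TH\oplus Z$.

For $s\in B^\sharp|H$ we have $g(s)\cap H\subseteq G(r(s))\cap H\subseteq s$, and hence $g(s)\cap H=\emptyset$. If two distinct members of $B^\sharp|H$ had the same color, then by Lemma~\ref{lem:padding}(1) one of them, say $s$, would satisfy $g(s)\cap H\ne\emptyset$. So $H$ is a rainbow.
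\end{proof}

\begin{corollary}\label{cor:gap}
For every infinite computable ordinal $\alpha$, there is a barrier $B$ of effective rank $\alpha$ such that $\TS^B$ and $\FS^B$ code $\emptyset^{(\fl\alpha)}$, while $\RRT^B_k$ admits strong cone avoidance for every $k\ge1$.
\end{corollary}

\begin{proof}
Write $\alpha=\omega+\gamma$, and pad a barrier of effective rank $1+\gamma$. Apply Lemma~\ref{lem:padding} and Theorems~\ref{thm:exact-ts} and~\ref{thm:padding}.
\end{proof}

\section{The barrier theorems are equivalent to $\ATR_0$}\label{sec:rm}

In this section, presentations and rank functions are arbitrary sets of the model. By the monotonicity in (R2), the construction of spread subsets needs only $\Sigma^0_1$ bounding. So this construction and the proof of Lemma~\ref{lem:spread} are available in $\RCA_0$. For the Schreier barrier, the following equivalence is due to~\cite{CGLP}.

\begin{theorem}[$\RCA_0$]\label{thm:levels}
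Let $\rho$ be a rank function such that $\lambda=\rho(\emptyset)$ is a limit, and let $B=B_\rho$. The following are equivalent:
\begin{enumerate}
\item $\FS^B$;
\item $\TS^B$;
\item $Z^{(\lambda)}$ exists for every set $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (1) implies (2). Assume (2), and fix $Z$. The coloring, the set $J$ and the Claim in the proof of Theorem~\ref{thm:coding} require only $\RCA_0$. By the Claim, level $0$ is correct, so the jump of $Z$ exists. Since $Z$ is arbitrary, $\ACA_0$ holds. Correctness is an arithmetical property, and $\ACA_0$ proves arithmetical transfinite induction along every well-order \cite[Lemma V.2.1]{Sim}. Hence all levels are correct, and (3) follows.

Assume (3), which implies $\ACA_0$. Given $f:B\to\NN$, let $Z$ compute $f$, $\rho$ and the presentation. Carry out the proof of Lemma~\ref{lem:reduction} relative to $Z$, for $g(s)=\{f(s)\}$. The recursion theorem provides the index used in the effective transfinite recursion. Its correctness and the other assertions of that proof are established by transfinite inductions arithmetical in $Z^{(\lambda)}$. Here $s^*=\{\min s\}$. So one application inside $X$ of the Free Set theorem for singletons, which is provable in $\ACA_0$, gives an infinite free set for $f$.
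\end{proof}

\begin{theorem}\label{thm:atr}
The following are equivalent over $\RCA_0$:
\begin{enumerate}
\item $\ATR_0$;
\item $\FS^B$ holds for every barrier $B$;
\item $\RRT^B_2$ holds for every barrier $B$;
\item $\TS^B$ holds for every barrier $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) and (3) can be derived from~\cite{CG,Mar}. Here is a direct argument. Let $g$ be a set mapping on a barrier $B$, with values of size at most $k$. The Kleene--Brouwer order on $T(B)$ is a well-order. Run the recursion of Lemma~\ref{lem:reduction} on all of $T(B)$, with $\max\emptyset=-1$, ordering the pairs $(t,y)$ first by the Kleene--Brouwer position of $t$ and then by $y$. This is an arithmetical transfinite recursion. Choose $X$ as before, without the requirement that it be spread. Then $X$ is disjoint from $\hat g(\emptyset)$, and (d) holds with $s^*=\emptyset$. So $X$ is $g$-free. This gives (2), and also (3) by Lemma~\ref{lem:rainbow-free}.

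We know that (2) implies (4). Assume (3), and let $f:B\to\NN$ be a coloring of a barrier. The family $\{z\cdot u:u\in B,\ z<\min u\}$ is a front. It is a barrier, since $z\cdot u\subseteq z'\cdot u'$ implies $u\subseteq u'$. Color it as in~\eqref{eq:pairing}, with $t=\emptyset$ and with $f$ in place of $f_\delta$. If $a<b$ belong to an infinite rainbow $H$, then $H\setminus[0,b]$ is $f$-thin for $\langle a,b\rangle$. So (4) holds.

Assume (4). Theorem~\ref{thm:levels}, applied to the Schreier barrier, gives $\ACA_0$. Let $W$ be a well-order. In $\ACA_0$, the order $W+\omega+\omega$ has a successor function and a set of limit points, so it is a presentation. Let $\lambda$ be its element in position $W+\omega$. For limit $\gamma$, let $\gamma[x]$ be the largest element of $\{0\}\cup\{\delta<\gamma:\#\delta\le x\}$. This defines a system of fundamental sequences. By the proof of Lemma~\ref{lem:spread}, we obtain a rank function $\rho$ with $\rho(\emptyset)=\lambda$ whose front is a barrier. By Theorem~\ref{thm:levels}, every set has a jump hierarchy along $\lambda$, and hence along $W$. The existence of all jump hierarchies along all well-orders is equivalent to $\ATR_0$ (see \cite[Theorem VIII.3.15]{Sim}).
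\end{proof}

\section{Weihrauch reductions on the Schreier barrier}\label{sec:weihrauch}

Question 7.2 of~\cite{CGLP} asks whether $\RT^{!\omega}_2$ is strongly Weihrauch reducible to $\TS^{!\omega}$ or to $\FS^{!\omega}$. Lemmas~\ref{lem:guess} and~\ref{lem:reduction} together give a negative answer, at every limit rank.

\begin{theorem}\label{thm:nonreduction}
If the effective rank $\lambda$ of $B$ is a limit, then $\RT^B_2\not\le_\W\FS^B$. Hence also $\RT^B_2\not\le_\W\TS^B$.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ and $\Psi$ witness a reduction. Let $J$ be the jump hierarchy along $\lambda$ for $Z=\emptyset$.

\smallskip\noindent\textbf{Claim.} \emph{There is a Turing functional $\Gamma$ such that, whenever $e$ is an index of a computable $f:B\to2$, the value $\Gamma^J(e)$ is the color of some infinite $f$-homogeneous set.}

\smallskip
Apply Lemma~\ref{lem:reduction} to $g(s)=\{\Phi^f(s)\}$, noting that $s^*=\{\min s\}$. Call $Y\subseteq X$ \emph{independent} if $\hat g(\{x\})\cap Y\subseteq\{x\}$ for all $x\in Y$. Independent sets are free for $\Phi^f$. Independence of finite sets is $J$-decidable, uniformly in $e$. By the Free Set theorem for singletons, every infinite subset of $X$ has an infinite independent subset.

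Say that a finite non-empty independent set $\sigma$ \emph{votes for $i$} if there is $s\in B$ with $f(s)=i$ such that $\Psi^{f\oplus\sigma}$ accepts every element of $s$, consulting $\sigma$ only on $[0,\max\sigma]$. Every infinite independent set has an initial segment that votes. So $J$ can find pairwise disjoint sets $\sigma_0,\sigma_1,\sigma_2$ together with votes $i_0,i_1,i_2$. Let $\Gamma^J(e)$ be the majority value.

Since $|\hat g(\{x\})|\le1$, there is at most one $j$ such that $\hat g(\{x\})$ meets $\sigma_j$ for almost all $x\in X$. Choose $j$ in the majority for which this fails. Let $Y$ be an infinite independent subset of
\[
\{x\in X:x>\max\sigma_j,\ \hat g(\{x\})\cap\sigma_j=\emptyset\}.
\]
By Lemma~\ref{lem:reduction}(c), $\sigma_j\cup Y$ is independent. So $\Psi^{f\oplus(\sigma_j\cup Y)}$ is an infinite homogeneous set, and its color is $i_j$. This proves the claim.

\smallskip
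For each $e$, define a computable $f_e:B\to2$ as follows. If $\Gamma^{A_u\uh\lambda}(e)$ halts in fewer than $x$ steps with output $i<2$, let $f_e(x\cdot u)=1-i$. Otherwise let $f_e(x\cdot u)=0$. By the recursion theorem, some $e$ is an index of $f_e$. Let $i=\Gamma^J(e)$, and let $H$ be an infinite $f_e$-homogeneous set of color $i$.

Let $F$ be the set of queries of level $<\lambda$ below the use of $\Gamma^J(e)$, and choose $\beta<\lambda$ above their levels. Choose $x\in H$ above the running time of $\Gamma^J(e)$, with $\rho(\{x\})\ge\beta$. Lemma~\ref{lem:guess}, applied to $J\uh\beta$, gives $u\subseteq H$ such that $x\cdot u\in B$ and $A_u\cap F=J\cap F$. Then $f_e(x\cdot u)=1-i$, a contradiction.
\end{proof}

Question 7.1 of~\cite{CGLP} has a positive answer. The difficulty is that $g_f(s)$ may have $k-1$ elements, while an instance of $\FS^{!\omega}$ can name only one. We rescale the integers to gain spare coordinates, and use their positions to select the element.

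\begin{theorem}\label{thm:reduction}
$\RRT^{!\omega}_k\le_\sW\FS^{!\omega}$ for every $k\ge1$.
\end{theorem}

\begin{proof}
We may assume $k\ge2$. Let $f:[\NN]^{!\omega}\to\NN$ be $k$-bounded, and let $g=g_f$ be as in Lemma~\ref{lem:rainbow-free}. Define $g_z(s)$ in the same way, using only sets $t$ with $\max t\le z$. Then $g_z(s)$ is uniformly $f$-computable, and it equals $g(s)$ for large $z$.

Put $d=k+1$, and $\pi(x)=\lfloor x/d\rfloor-1$ for $x\ge d$. Each $a\in\NN$ has exactly one $\pi$-preimage in each residue class modulo $d$.

\smallskip\noindent\textbf{The instance.}
Let $r\in[\NN]^{!\omega}$ have minimum $x_0\ge d$, and put $n=\pi(x_0)$. Since $|r|>d(n+1)$, we can write
\[
r=x_0\cdot w_0\cdot x_1\cdot w_1\cdots x_n\cdot w_n\cdot v,\qquad|w_j|=k,\quad v\ne\emptyset.
\]
Suppose that $\pi(x_0)<\dots<\pi(x_n)$. These numbers form an exactly $\omega$-large set $s$. List $g_{\max r}(s)$ as $a_1<\dots<a_m$, where $m<k$. Let $y_{j,i}$ be the preimage of $a_i$ that is congruent to $\min w_j$ modulo $d$. Call $(j,i)$ \emph{active} if exactly $k-i$ elements of $w_j$ lie below $y_{j,i}$. If there is a unique active pair $(j,i)$, put $F(r)=y_{j,i}$. In all other cases put $F(r)=0$.

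The coloring $F$ is uniformly $f$-computable. For each $j$, at most one pair $(j,i)$ is active, because $y_{j,i}$ increases with $i$ while $k-i$ decreases.

\smallskip\noindent\textbf{The solution.}
Let $H$ be an infinite free set for $F$. By the finite pigeonhole principle, we can compute from $H$ successive blocks $K_0,K_1,\dots\subseteq H\setminus[0,d)$ such that $\pi(\max K_l)<\pi(\min K_{l+1})$ and each block consists of $2k^2+1$ numbers congruent to one another modulo $d$. Call the middle element of a block its \emph{center}. The set $R$ of $\pi$-images of centers is infinite and uniformly computable from $H$ alone. By Lemma~\ref{lem:rainbow-free}, it suffices to show that $R$ is $g$-free.

Suppose not. Then there are centers $x_0<\dots<x_n$ whose images form an exactly $\omega$-large set $s$, and a center $c$ with $\pi(c)\in g(s)$. Say that $\pi(c)$ is the $i$-th element of $g(s)$, so $1\le i<k$. We have $c>x_0$ and $c\notin\{x_0,\dots,x_n\}$. Let $j_0$ be the largest $j$ with $x_j<c$.

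Choose $w_{j_0}$ inside the block of $c$, with $k-i$ elements below $c$ and $i$ elements above it. For $j\ne j_0$, split the $k^2$ elements above $x_j$ in its block into $k$ consecutive groups of size $k$. Fewer than $k$ numbers congruent to $x_j$ have their image in $g(s)$. So the interval spanned by some group contains none of them. Let $w_j$ be such a group. Finally, complete $x_0\cdot w_0\cdots x_n\cdot w_n$ to an exactly $\omega$-large set $r\subseteq H$, using elements so large that $g_{\max r}(s)=g(s)$.

The pair $(j_0,i)$ is active for $r$, and $y_{j_0,i}=c$. For $j\ne j_0$, each $y_{j,i'}$ has either $0$ or $k$ elements of $w_j$ below it, so $(j,i')$ is not active. Hence $F(r)=c\in H\setminus r$, contradicting the freeness of $H$.
\end{proof}

\section{Conclusions and perspectives}\label{sec:conclusion}

Table~\ref{tab:summary} gives the greatest Turing degree coded on the exactly $\alpha$-large sets. The Rainbow Ramsey theorem codes less than the other two theorems precisely when $\alpha$ has the form $\beta+\omega$. The separation in~\cite{CGLP} is the case $\beta=0$.

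\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
$\alpha$ & $\TS^{!\alpha}$ and $\FS^{!\alpha}$ & $\RRT^{!\alpha}_k$, $k\ge2$\\ \hline
$\lambda+n$, $1\le n<\omega$ & $\emptyset^{(\lambda)}$ & $\emptyset^{(\lambda)}$\\
$\lambda+\omega$ & $\emptyset^{(\lambda+\omega)}$ & $\emptyset^{(\lambda)}$\\
a limit of limit ordinals & $\emptyset^{(\alpha)}$ & $\emptyset^{(\alpha)}$
\end{tabular}
\caption{Exact coding power. Here $\lambda$ is zero or a limit.}\label{tab:summary}
\end{table}

Our classification assumes a computable rank function. Some such hypothesis is needed for rainbows: by \cite[Proposition 5.10]{CGLP}, they can code $\emptyset'$ on a computable barrier of order type $\omega^\omega$. We do not know whether it is needed for thin sets.

\begin{question}
Let $B$ be a computable barrier all of whose restrictions to infinite sets have rank $\alpha$. Does $\TS^B$ code exactly the $\emptyset^{(\fl\alpha)}$-computable sets?
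\end{question}

At effective rank $\alpha$, Theorem~\ref{thm:exact-rrt} and Corollary~\ref{cor:gap} give the two extreme behaviors of the Rainbow Ramsey theorem. They leave open what lies in between.

\begin{question}
Let $B$ have effective rank $\alpha$. Is there always an ordinal $\nu\le\alpha^-$, zero or a limit, such that $\RRT^B_2$ codes exactly the $\emptyset^{(\nu)}$-computable sets?
\end{question}

Finally, the rescaling in Theorem~\ref{thm:reduction} uses the particular shape of the Schreier barrier. It does not settle the question of Carlucci and Gjetaj~\cite{CG} whether $\RRT^B_k\le_\sW\FS^B$ for every barrier $B$ and every $k>2$.

\end{document}
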